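\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmaj}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RLR}{R_q^{\mathrm{LR}}}
\newcommand{\BLR}{B_q^{\mathrm{LR}}}

\begin{document}

\title{Larger Trifferent Codes via Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the asymptotic rate of trifferent codes is at least $3-\frac74\log3>0.2263$, and that for all large $N$ there are trifferent codes of length $N$ with more than $1.1698^N$ codewords. The best previous base, $1.162579$, is due to Bhandari and Khetan and relies on computer verification. Our proof needs no computer. Its inner code is the set of perfect matchings of a $q$-regular bipartite graph of large girth. This code gives $R_{q,3}\ge\frac12\log\frac{(q-1)^{q-1}}{q^{q-2}}$ for the rate of $(q,3)$-hash codes for every $q\ge3$, and the Tetra code turns the case $q=9$ into the ternary bound. For every $q\ge4$, the new bound exceeds the probabilistic lower bound by more than $0.038$, where the previous uniform gain was $1/250000$. For $(p,2,3)$-list recovery, perfect matchings give a gain of more than $1/100$ whenever $q\ge4$ and $0\le p\le1/300$.
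\end{abstract}

\section{Introduction}\label{sec:introduction}

A set of ternary words is \emph{trifferent} if any three of them show all three symbols in some coordinate. The exponential growth rate of the largest such set is unknown. The lower bound of K\"orner and Marton~\cite{KM88} stood from 1988 until 2026, when it was improved by Yuan and Zhu~\cite{YZ26} and, independently, by Bhandari and Khetan~\cite{BK26}. In this paper, we obtain a larger bound, in closed form, by counting perfect matchings.

Fix $q\ge3$ and put $[q]=\{1,\ldots,q\}$. A coordinate \emph{separates} three words of $[q]^N$ if they have three different symbols there. A \emph{$(q,3)$-hash code} is a subset of $[q]^N$ in which any three distinct words are separated by some coordinate. Trifferent codes are the case $q=3$. These codes are the perfect hash families of strength three~\cite{FK84}, and they describe zero-error decoding with lists of size two~\cite{Elias88}. With $M_{q,3}(N)$ the largest size of such a code and $\log=\log_2$, set
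\[
R_{q,3}:=\limsup_{N\to\infty}\frac{\log M_{q,3}(N)}{N},\qquad R_3:=R_{3,3}.
\]
Choosing words at random and deleting a few of them~\cite{FK84,KM88} gives
\[
R_{q,3}\ge B_{q,3}:=\frac12\log\frac{q^2}{3q-2}.
\]
K\"orner and Marton encoded nine symbols by the ternary Tetra code of length four. This yields $R_3\ge\frac14R_{9,3}\ge\frac14\log\frac95=0.21199\ldots$. As in~\cite{YZ26,BK26}, we keep the Tetra code and improve the bound on $R_{9,3}$.

\subsection{Previous results}

\paragraph{Trifferent codes.}
Han, Sun and Ge~\cite{HSG26} multiplied the size of the K\"orner--Marton codes by a factor of order $\sqrt N$. Yuan and Zhu~\cite{YZ26} proved $R_3>0.2120639$. They cut a $9$-ary word into blocks of length $14$ and required a fixed symbol to occur an odd number of times in each block. Bhandari and Khetan~\cite{BK26} proved $M_{3,3}(N)=\Omega(1.162579^N)$, which corresponds to the rate $0.21732\ldots$. They imposed a random system of overlapping constraints on $9$-ary words, deleted close pairs, and certified the necessary inequalities by computer. To our knowledge, this is the best lower bound so far.

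The classical upper bound is $R_3\le\log\frac32$~\cite{Elias88}. The strongest estimate for the size, $M_{3,3}(N)=O(N^{-1/2}(3/2)^N)$, is also from~\cite{BK26} and sharpens~\cite{BK25}.

\paragraph{Hashing.}
Xing and Yuan~\cite{XY23} showed how an inner code that is not itself a hash code can beat the probabilistic bound. They treated perfect hashing, in which $q$ words must be separated over $q$ symbols, and Li and Shi~\cite{LS26} extended the strict improvement to all $q\ge3$. For three words, Yuan and Zhu~\cite{YZ26} proved $R_{q,3}>B_{q,3}+1/250000$ for every $q\ge4$.

\paragraph{List recovery.}
Let $\RLR(p)$ be the asymptotic rate of $(p,2,3)$-list recoverable codes over $[q]$, defined in Section~\ref{subsec:list-recovery}. With $a=(q-1)(q-2)/q^2$ and $0\le3p<a$, Resch, Yuan and Zhang~\cite{RYZ24} proved
\[
\RLR(p)\ge\BLR(p):=\frac12\left(3p\log\frac{3p}{a}+(1-3p)\log\frac{1-3p}{1-a}\right).
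\]
The leading term as $q\to\infty$ is optimal~\cite{BCPZ26}. Yuan and Zhu~\cite{YZ26} showed that the inequality is strict for $q\ge4$ and $p<\frac{q-2}{12(q-1)}$, with a gain independent of $q$ when $p<1/18$.

\subsection{Our results}

Our main result is the following.

\begin{thm}[Trifference]\label{thm:intro-trifference}
The rate of trifferent codes satisfies
\[
R_3\ge3-\frac74\log3>0.2263.
\]
Moreover, $M_{3,3}(N)=\Omega\bigl(N^{-6}(8/3^{7/4})^N\bigr)$, where $8/3^{7/4}=1.16984\ldots$.
\end{thm}

It follows from a bound that holds over every alphabet. Throughout, we write
\[
\beta_q:=\frac{(q-1)^{q-1}}{q^{q-2}}.
\]

\begin{thm}[Hashing]\label{thm:intro-hashing}
If $q\ge3$, then $R_{q,3}\ge\frac12\log\beta_q>\frac12\log\frac qe$. The gain $\frac12\log\beta_q-B_{q,3}$ increases with $q$, exceeds $0.038$ for $q\ge4$, and tends to $\frac12\log\frac3e>0.071$.
\end{thm}

The construction also tolerates a small fraction of errors.

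\begin{thm}[List recovery]\label{thm:intro-list-recovery}
If $q\ge4$ and $0\le p\le1/300$, then $\RLR(p)>\BLR(p)+\frac1{100}$.
\end{thm}

This range of $p$ is narrower than the one in~\cite{YZ26}. For positive $p$ in our range, however, the uniform gain proved there is below $10^{-11}$.

We do not determine $R_3$, and the gap to $\log\frac32=0.58496\ldots$ remains wide. For general $q$, Theorem~\ref{thm:intro-hashing} is within $\frac12\log e$ of the elementary upper bound $\frac12\log q$. We do not know whether this constant loss is necessary.

\subsection{Proof ideas}

Call a triple of words \emph{bad} if no coordinate separates it. For an inner code $\cC\subseteq[q]^n$, let $F_3(\cC)$ be the probability that three independent uniform words of $\cC$ are bad. Sampling and deletion produce a hash code with about $F_3(\cC)^{-1/2}$ words, so we want $F_3(\cC)$ to be small. A triple with $\bx=\by$ is always bad, and hence $F_3(\cC)\ge1/|\cC|$. We find a large code for which this trivial inequality is an equality up to a factor $2^{o(n)}$.

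\paragraph{Hashing.}
Take a $q$-regular bipartite graph with $n$ vertices on each side. A word of $[q]^n$ chooses one edge at each left vertex, and we keep the words that choose a perfect matching. Schrijver's theorem~\cite{Sch98} says that there are at least $\beta_q^n$ of them.

In each coordinate, a bad triple has a majority symbol and a leftover symbol. These form two words $\bmaj$ and $\bu$. The key point is that both are again perfect matchings. Indeed, two majority edges cannot share a right vertex, since one of the three matchings would contain both. The bad triple is then recovered from $\bmaj$ and $\bu$ by giving each cycle of their symmetric difference to one of the three words. If the girth is large, there are only $o(n)$ cycles. So there are only $|\cC|^22^{o(n)}$ bad triples, as required.

Two ideas come from earlier work. Yuan and Zhu~\cite{YZ26} observed that the leftover word inherits any parity constraint satisfied by a bad triple. Our constraint at a right vertex, that exactly one edge is chosen, is an extreme form of their condition that an odd number be chosen. Bhandari and Khetan~\cite{BK26} showed that it pays to let many local constraints overlap. What we add is the use of perfect matchings, for which the bad triples can be counted exactly.

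\paragraph{List recovery.}
When a few separating coordinates are allowed, the decomposition into cycles breaks down. We choose the graph at random instead and compute the expected number of triples with each equality pattern. For $p=0$, this gives a second proof of the hashing bound for $q\ge4$, with only a polynomial loss in the size.

\subsection{Organization}

In Section~\ref{sec:prelims} we fix notation and collect the known results that we use. Section~\ref{sec:matchings} proves the rate bounds in Theorems~\ref{thm:intro-trifference} and~\ref{thm:intro-hashing}. Section~\ref{sec:list-recovery} proves Theorem~\ref{thm:intro-list-recovery} and the size estimate in Theorem~\ref{thm:intro-trifference}.

\section{Preliminaries}\label{sec:prelims}

We write $\ln$ for the natural logarithm and $\ind_S$ for the indicator function of a set $S$. Expressions such as $t\log t$ and $t\log(1/t^2)$ are taken to be $0$ at $t=0$.

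\subsection{Hash codes}\label{subsec:hash-codes}

For $\bx,\by,\bz\in[q]^n$, let $d(\bx,\by,\bz)$ be the number of separating coordinates. Thus the triple is bad when $d(\bx,\by,\bz)=0$, and in particular when two of its words are equal. For a nonempty $\cC\subseteq[q]^n$ and an integer $K\ge1$, put
\[
F_{3,K}(\cC):=\frac{\bigl|\{(\bx,\by,\bz)\in\cC^3:d(\bx,\by,\bz)<K\}\bigr|}{|\cC|^3},
\qquad F_3(\cC):=F_{3,1}(\cC).
\]
The next lemma is the standard deletion argument; compare~\cite{KM88,XY23,YZ26}.

\begin{lemma}\label{lem:deletion}
Suppose that $F:=F_{3,K}(\cC)\le1/16$. Then $\cC$ has a subset of size at least $\frac12F^{-1/2}$ in which any three distinct words have at least $K$ separating coordinates.
\end{lemma}

\begin{proof}
Draw $M=\lfloor F^{-1/2}\rfloor\ge4$ independent uniform words from $\cC$. The expected number of sets of three indices whose words have fewer than $K$ separating coordinates is $\binom M3F\le M/6$. Fix an outcome with at most $M/6$ such sets, and remove one index from each of them. At least $5M/6>3$ indices survive. Their words are distinct, because two equal words together with any third word would form a bad triple. Finally, $\frac56M\ge\frac56\cdot\frac45F^{-1/2}>\frac12F^{-1/2}$.
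\end{proof}

We also recall why $R_{q,3}\le\frac12\log q$. If a code has more than $2q^{\lceil N/2\rceil}$ words, then some codeword $\bx$ is determined neither by its first half nor by its second half. So $\bx$ shares its first half with a codeword $\by\ne\bx$ and its second half with a codeword $\bz\ne\bx$. These three words are distinct and form a bad triple.

\subsection{List recovery}\label{subsec:list-recovery}

Following~\cite{RYZ24}, call $\cC\subseteq[q]^N$ \emph{$(p,2,3)$-list recoverable} if there are no three distinct codewords and sets $S_1,\ldots,S_N\subseteq[q]$ of size at most two such that each of the three codewords has its $i$-th symbol outside $S_i$ for at most $pN$ indices $i$. The rate $\RLR(p)$ is defined like $R_{q,3}$, with these codes in place of hash codes. We need one direction of a characterization in~\cite{YZ26}.

\begin{lemma}\label{lem:separation}
If $d(\bx,\by,\bz)>3\lfloor pN\rfloor$ for all distinct $\bx,\by,\bz\in\cC$, then $\cC$ is $(p,2,3)$-list recoverable.
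\end{lemma}

\begin{proof}
In a separating coordinate $i$, the set $S_i$ misses one of the three symbols. Hence one of the three words is missed in more than $\lfloor pN\rfloor$ coordinates.
\end{proof}

\subsection{Trifferent codes and the Tetra code}\label{subsec:tetra}

\begin{lemma}[K\"orner and Marton~\cite{KM88}]\label{lem:tetra}
We have $M_{3,3}(4n)\ge M_{9,3}(n)$ for all $n\ge1$, and therefore $R_3\ge\frac14R_{9,3}$.
\end{lemma}

\begin{proof}
Regard the nine symbols as vectors $(s,t)\in\F_3^2$, and replace each by the four values $s,\,t,\,s+t,\,s-t$. A nonzero vector is annihilated by exactly one of these four linear forms. Given three distinct vectors, some form is therefore nonzero on all three of their differences, and it takes three different values on the vectors. So the replacement, which is injective, sends a $(9,3)$-hash code to a trifferent code.
\end{proof}

\subsection{Regular bipartite graphs}\label{subsec:graphs}

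We use two results from graph theory. Parallel edges are regarded as different edges.

\begin{thm}[Schrijver~\cite{Sch98}]\label{thm:schrijver}
A $q$-regular bipartite multigraph with $n$ vertices on each side has at least $\beta_q^n$ perfect matchings.
\end{thm}

\begin{thm}[Erd\H{o}s and Sachs~\cite{ES63}]\label{thm:girth}
For all integers $q,g\ge3$, there is a finite simple $q$-regular graph with no cycle of length less than $g$.
\end{thm}

The graph in Theorem~\ref{thm:girth} may be assumed bipartite. To see this, pass to its double cover, in which $(v,0)$ is adjacent to $(w,1)$ whenever $vw$ is an edge. A cycle in the cover projects to a closed non-backtracking walk of the same length, and such a walk contains a cycle.

\section{An Improved Trifference Lower Bound via Perfect Matchings}\label{sec:matchings}

In this section we define the inner code, count its bad triples, and deduce the rate bounds.

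Let $q\ge3$, and let $G$ be a $q$-regular bipartite multigraph with left vertices $1,\ldots,n$ and with $n$ right vertices. Number the edges at the left vertex $i$ as $e(i,1),\ldots,e(i,q)$. A word $\bx\in[q]^n$ determines the edge set $E(\bx):=\{e(i,x_i):i\in[n]\}$, which meets every left vertex once. Our inner code is
\begin{equation}\label{eq:inner-code}
\cC_G:=\{\bx\in[q]^n:E(\bx)\text{ is a perfect matching of }G\}.
\end{equation}
Every perfect matching arises from exactly one word, so Theorem~\ref{thm:schrijver} gives $|\cC_G|\ge\beta_q^n$.

Let $(\bx,\by,\bz)$ be a bad triple. For each $i$, there are unique symbols $m_i$ and $u_i$, possibly equal, such that $(x_i,y_i,z_i)$ is a rearrangement of $(m_i,m_i,u_i)$. We call $\bmaj=(m_1,\ldots,m_n)$ the \emph{majority word} and $\bu=(u_1,\ldots,u_n)$ the \emph{leftover word} of the triple. By definition, we have the following identity of functions on the edges of $G$:
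\begin{equation}\label{eq:identity}
\ind_{E(\bx)}+\ind_{E(\by)}+\ind_{E(\bz)}=2\cdot\ind_{E(\bmaj)}+\ind_{E(\bu)}.
\end{equation}

\begin{lemma}\label{lem:closure}
If $(\bx,\by,\bz)\in\cC_G^3$ is bad, then its majority word and its leftover word belong to $\cC_G$.
\end{lemma}

\begin{proof}
For a right vertex $v$, let $d_{\bmaj}(v)$ and $d_{\bu}(v)$ be the numbers of edges of $E(\bmaj)$ and $E(\bu)$ at $v$. Summing~\eqref{eq:identity} over the edges at $v$ gives
\[
3=2d_{\bmaj}(v)+d_{\bu}(v).
\]
Hence $d_{\bmaj}(v)\le1$. The set $E(\bmaj)$ has $n$ edges and there are $n$ right vertices, so $d_{\bmaj}(v)=1$ for every $v$. The displayed equation now gives $d_{\bu}(v)=1$ for every $v$.
\end{proof}

For $\bmaj,\bu\in\cC_G$, the symmetric difference of $E(\bmaj)$ and $E(\bu)$ is a union of vertex-disjoint cycles, whose edges lie alternately in the two matchings. Let $c(\bmaj,\bu)$ be the number of these cycles.

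\begin{lemma}\label{lem:failure}
The code in~\eqref{eq:inner-code} satisfies
\[
F_3(\cC_G)=\frac1{|\cC_G|^3}\sum_{\bmaj,\bu\in\cC_G}3^{c(\bmaj,\bu)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:closure}, it is enough to fix $\bmaj,\bu\in\cC_G$ and show that exactly $3^{c(\bmaj,\bu)}$ bad triples in $\cC_G^3$ have majority word $\bmaj$ and leftover word $\bu$.

Let $(\bx,\by,\bz)$ be such a triple. By~\eqref{eq:identity}, its three matchings are contained in $E(\bmaj)\cup E(\bu)$. The components of this union are the common edges and the $c(\bmaj,\bu)$ alternating cycles. A perfect matching contained in the union uses every common edge. On each cycle, it uses either all the edges of $E(\bmaj)$ or all the edges of $E(\bu)$. Again by~\eqref{eq:identity}, an edge of $E(\bu)\setminus E(\bmaj)$ lies in exactly one of the three matchings. So on each cycle, exactly one of $\bx,\by,\bz$ follows $\bu$, and the other two follow $\bmaj$.

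Conversely, choose one of the three positions of the triple for each cycle. Let the word in that position follow $\bu$ on the cycle, let the other two follow $\bmaj$, and put the common edges in all three. This gives three perfect matchings which form a bad triple with majority word $\bmaj$ and leftover word $\bu$. Different choices give different triples.
\end{proof}

\begin{lemma}\label{lem:rate}
For every $q\ge3$, we have $R_{q,3}\ge\frac12\log\beta_q$.
\end{lemma}

\begin{proof}
By Section~\ref{subsec:graphs}, for each $g\ge3$ there is a $q$-regular bipartite graph $G$ with no cycle of length less than $g$. Let $n\ge g/2$ be its number of left vertices. The graph has $2n$ vertices, so it contains at most $2n/g$ vertex-disjoint cycles. Lemma~\ref{lem:failure} and Theorem~\ref{thm:schrijver} give
\[
F_3(\cC_G)\le\frac{3^{2n/g}}{|\cC_G|}\le\left(\frac{3^{2/g}}{\beta_q}\right)^n.
\]
Since $\beta_q=q(1-1/q)^{q-1}>q/e>1$, the right side tends to $0$ as $g\to\infty$. For large $g$, Lemma~\ref{lem:deletion} with $K=1$ therefore yields
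\[
\frac{\log M_{q,3}(n)}n\ge\frac12\log\beta_q-\frac{\log3}g-\frac1n.
\]
Letting $g\to\infty$ proves the lemma.
\end{proof}

The ternary bound is the case $q=9$.

\begin{thm}[Trifference]\label{thm:trifference}
We have $R_3\ge3-\frac74\log3=0.22631\ldots$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:tetra} and~\ref{lem:rate},
\[
R_3\ge\frac14R_{9,3}\ge\frac18\log\frac{8^8}{9^7}=3-\frac74\log3.\qedhere
\]
\end{proof}

Next we compare Lemma~\ref{lem:rate} with the probabilistic bound. Together with the inequality $\beta_q>q/e$ noted above, this completes the proof of Theorem~\ref{thm:intro-hashing}.

\begin{thm}\label{thm:gain}
For $q\ge3$, let $\gamma_q:=(3q-2)(q-1)^{q-1}/q^q$. Then $R_{q,3}\ge B_{q,3}+\frac12\log\gamma_q$. The sequence $\gamma_q$ is increasing and tends to $3/e$. In particular, for $q\ge4$,
\[
R_{q,3}-B_{q,3}\ge\frac12\log\frac{135}{128}>0.038.
\]
\end{thm}

\begin{proof}
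The first claim restates Lemma~\ref{lem:rate}, because $\gamma_q=\beta_q(3q-2)/q^2$. Treat $q>2$ as a real variable. By the convexity of $1/t$,
\[
\frac{d}{dq}\ln\gamma_q=\frac3{3q-2}-\int_{q-1}^q\frac{dt}t
\ge\frac3{3q-2}-\frac{2q-1}{2q(q-1)}=\frac{q-2}{2q(q-1)(3q-2)}>0.
\]
Finally, $\gamma_4=135/128$ and $\gamma_q=(3-2/q)(1-1/q)^{q-1}\to3/e$.
\end{proof}

Table~\ref{tab:small-q} compares the gains for small alphabets. For $q=9$, the construction of~\cite{BK26} gives a gain of about $0.021$.

\begin{table}[htbp]
\centering
\caption{Proved gains over $B_{q,3}$, rounded down.}
\label{tab:small-q}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lcccccc@{}}
\toprule
$q$ & 4 & 5 & 6 & 7 & 8 & 9\\
\midrule
Yuan and Zhu~\cite{YZ26} & 0.00054 & 0.00047 & 0.00039 & 0.00033 & 0.00029 & 0.00025\\
Theorem~\ref{thm:gain} & 0.038 & 0.045 & 0.049 & 0.053 & 0.055 & 0.057\\
\bottomrule
\end{tabular}
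\end{table}

The proof of Lemma~\ref{lem:rate} loses nothing on the exponential scale. As the girth grows, $|\cC_G|=\beta_q^{n+o(n)}$ by a theorem of Ab\'ert, Csikv\'ari, Frenkel and Kun~\cite{ACFK16}. Also, every nonempty $\cC\subseteq\cC_G$ has $F_3(\cC)\ge1/|\cC|\ge1/|\cC_G|$. Thus Lemma~\ref{lem:deletion} cannot give a larger rate from these codes or from any of their subcodes.

\section{List Recovery via Random Bipartite Graphs}\label{sec:list-recovery}

We keep the inner code~\eqref{eq:inner-code}, but now bound the number of triples with few separating coordinates. Fix $q\ge4$. We choose $G$ from the configuration model, which Schrijver and Valiant~\cite{SV80} used to compute the expected number of perfect matchings. Let $\pi$ be a uniformly random permutation of $[n]\times[q]$. The edge $e(i,\ell)$ joins the left vertex $i$ to the right vertex given by the first component of $\pi(i,\ell)$. Every outcome is a $q$-regular bipartite multigraph, so $|\cC_G|\ge\beta_q^n$ always holds.

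The \emph{type} of a triple $(\bx_1,\bx_2,\bx_3)$ of words in $[q]^n$ is the vector $(k_0,k_1,k_2,k_3,s)$ defined as follows. The three words agree in $k_0$ coordinates and are separated in $s$ coordinates. For $j\in\{1,2,3\}$, there are $k_j$ coordinates in which the two words other than $\bx_j$ agree with each other but not with $\bx_j$. The five numbers sum to $n$.

\begin{lemma}\label{lem:type-count}
The expected number of triples in $\cC_G^3$ of type $(k_0,k_1,k_2,k_3,s)$ is $T^2/D$, where
\begin{align*}
T&=\frac{n!}{k_0!\,k_1!\,k_2!\,k_3!\,s!}\,q^n(q-1)^{n-k_0}(q-2)^s,\\
D&=\frac{(qn)!}{k_0!\,\bigl((q-2)n+k_0-s\bigr)!\,\prod_{j=1}^3k_j!\,(k_j+s)!}.
\end{align*}
\end{lemma}

\begin{proof}
There are $T$ triples of words of this type. Fix one of them, and label each $(i,\ell)\in[n]\times[q]$ by the set of $j\in\{1,2,3\}$ for which $\bx_j$ has the symbol $\ell$ in coordinate $i$. The label $\{1,2,3\}$ occurs $k_0$ times, the label $\{1,2,3\}\setminus\{j\}$ occurs $k_j$ times, and the label $\{j\}$ occurs $k_j+s$ times. The remaining $(q-2)n+k_0-s$ labels are empty. Note that the labeling determines the triple, and these multiplicities determine its type.

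Moving each label from $(i,\ell)$ to $\pi(i,\ell)$ gives a labeling that is uniform among the $D$ labelings with the same multiplicities. The three words lie in $\cC_G$ if and only if, for each right vertex $v$ and each $j$, exactly one of the new labels on $\{v\}\times[q]$ contains $j$. This says precisely that the new labeling also comes from a triple of words, necessarily of the same type. The probability of this event is $T/D$.
\end{proof}

\begin{lemma}\label{lem:type-bound}
If $\sigma:=s/n\le9/100$, then
\[
\frac{T^2}D\le(qn+1)^8\,\beta_q^{2n}\exp\left(n\sigma\ln\frac{q-2}{3\sigma^2}\right).
\]
\end{lemma}

\begin{proof}
Put $\theta=k_0/n$, $\tau_j=k_j/n$, $A=q-2-\sigma$ and $\eta(t)=t\ln t$. A multinomial coefficient with total $L$ and $r$ parts lies between $(L+1)^{-r}e^{LH}$ and $e^{LH}$, where $H$ is the entropy of the proportions in natural units~\cite[Theorem~11.1.3]{CT06}. We use the upper bound in $T$, and the lower bound with $r=8$ for $D$. This gives $T^2/D\le(qn+1)^8e^{n\Phi}$, where
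\begin{align*}
\Phi={}&\sum_{j=1}^3\bigl[\eta(\tau_j+\sigma)-\eta(\tau_j)\bigr]
+\bigl[\eta(A+\theta)-\eta(\theta)-2\theta\ln(q-1)\bigr]\\
&-2\eta(\sigma)+2\sigma\ln(q-2)+2\ln(q-1)-(q-2)\ln q.
\end{align*}
The function $t\mapsto\eta(t+\sigma)-\eta(t)$ is nondecreasing and concave, and $\tau_1+\tau_2+\tau_3\le1-\sigma$. Hence
\[
\sum_{j=1}^3\bigl[\eta(\tau_j+\sigma)-\eta(\tau_j)\bigr]\le\eta(1+2\sigma)-\eta(1-\sigma)-3\sigma\ln3.
\]
By the log-sum inequality, $\eta(A+\theta)-\eta(\theta)\le\eta(A)-\theta\ln t-A\ln(1-t)$ for $0<t<1$. Taking $t=(q-1)^{-2}$, so that $1-t=q(q-2)/(q-1)^2$, we get
\[
\eta(A+\theta)-\eta(\theta)-2\theta\ln(q-1)\le A\ln\frac A{q-2}+A\ln\frac{(q-1)^2}q.
\]
Substituting these two estimates gives
\[
\Phi\le2\ln\beta_q+\sigma\ln\frac{q(q-2)^2}{27\sigma^2(q-1)^2}
+\eta(1+2\sigma)-\eta(1-\sigma)+A\ln\frac A{q-2}.
\]
For the last three terms, we use
\[
\eta(1+2\sigma)\le2\sigma+2\sigma^2,\qquad
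-\eta(1-\sigma)\le\sigma-\frac{\sigma^2}2,\qquad
A\ln\frac A{q-2}\le-\frac{A\sigma}{q-2}\le-\sigma+\frac{\sigma^2}2.
\]
Their sum is at most $\sigma(2+2\sigma)\le2.18\,\sigma\le\sigma\ln9$. Since $q(q-2)<(q-1)^2$, we conclude that $\Phi\le2\ln\beta_q+\sigma\ln\frac{q-2}{3\sigma^2}$.
\end{proof}

\begin{thm}\label{thm:lr-main}
For $q\ge4$ and $0\le p\le3/100$,
\[
\RLR(p)\ge\frac12\log\beta_q-\frac{3p}2\log\frac{q-2}{27p^2}.
\]
\end{thm}

\begin{proof}
Denote the right side by $\rho$, and let $K=3\lfloor pn\rfloor+1$. There are at most $(n+1)^4$ types, and a type with $s<K$ has $\sigma\le3p\le9/100$. The function $\sigma\ln\frac{q-2}{3\sigma^2}$ is increasing on $[0,9/100]$. By Lemmas~\ref{lem:type-count} and~\ref{lem:type-bound}, the expected number of triples in $\cC_G^3$ with fewer than $K$ separating coordinates is at most $(qn+1)^{12}\beta_q^{3n}2^{-2\rho n}$. Fix a graph $G$ for which the number does not exceed this bound. As $|\cC_G|\ge\beta_q^n$, we obtain
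\begin{equation}\label{eq:lr-failure}
F_{3,K}(\cC_G)\le(qn+1)^{12}\,2^{-2\rho n}.
\end{equation}
There is nothing to prove if $\rho\le0$. If $\rho>0$ and $n$ is large, Lemmas~\ref{lem:deletion} and~\ref{lem:separation} give a $(p,2,3)$-list recoverable code of length $n$ with at least $\frac12(qn+1)^{-6}2^{\rho n}$ words.
\end{proof}

We now deduce Theorem~\ref{thm:intro-list-recovery}.

\begin{cor}\label{cor:lr-uniform}
For $q\ge4$ and $0\le p\le1/300$, we have $\RLR(p)>\BLR(p)+\frac1{100}$.
\end{cor}

\begin{proof}
Put $\sigma=3p\le1/100$. Recall that $a=(q-1)(q-2)/q^2$, so that $(1-a)\beta_q=\gamma_q$ and $(q-2)(1-a)/a=(3q-2)/(q-1)\le10/3$. Subtracting $\BLR(p)$ from the bound in Theorem~\ref{thm:lr-main} gives
\begin{align*}
2\ln2\,\bigl(\RLR(p)-\BLR(p)\bigr)
&\ge\ln\gamma_q-\sigma\ln\frac{3q-2}{3(q-1)\sigma}-(1-\sigma)\ln(1-\sigma)\\
&\ge\ln\frac{135}{128}-\sigma\left(\ln\frac{10}{9\sigma}-0.99\right).
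\end{align*}
In the second step we used Theorem~\ref{thm:gain} and $-(1-\sigma)\ln(1-\sigma)\ge\sigma(1-\sigma)\ge0.99\,\sigma$. The subtracted term is increasing on $[0,1/100]$ and is less than $0.038$ at the right endpoint, while $\ln\frac{135}{128}>0.053$. The gain therefore exceeds $0.015/(2\ln2)>1/100$.
\end{proof}

Finally, the case $p=0$ gives the size estimate in Theorem~\ref{thm:intro-trifference}.

\begin{cor}\label{cor:finite-length}
For $q\ge4$ and all large $n$, we have $M_{q,3}(n)\ge\frac12(qn+1)^{-6}\beta_q^{n/2}$. Consequently, $M_{3,3}(N)=\Omega\bigl(N^{-6}(8/3^{7/4})^N\bigr)$.
\end{cor}

\begin{proof}
For $p=0$, inequality~\eqref{eq:lr-failure} reads $F_3(\cC_G)\le(qn+1)^{12}\beta_q^{-n}$, and Lemma~\ref{lem:deletion} gives the first claim. For the second, take $q=9$ and $n=\lfloor N/4\rfloor$, apply Lemma~\ref{lem:tetra}, and append $N-4n$ constant coordinates. It remains to note that $\beta_9^{1/8}=8/3^{7/4}$.
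\end{proof}

\end{document}
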